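\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\ep}{\hfill$\Box$\medskip}

\begin{document}

\title{Neighbouring counts and regular variation\\ in the infinite occupancy scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X_{n,r}$ be the number of boxes holding exactly $r$ balls, after $n$ balls
have been allocated independently to infinitely many boxes with fixed positive
frequencies. Barbour and Gnedin proved that these counts are approximately
jointly normal when their variances are large, and that the convergence of
twenty specified correlations then forces regular variation of the frequencies.
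We show that one correlation is enough, with no assumption on the variances: for
each $r\ge2$, the pair $(X_{n,r},X_{n,r+1})$ has a normal limit if and only if
regular variation holds. The same is true of every infinite family of counts.
The natural extension to arbitrary pairs is false. For every $d\ge7$, we
construct frequencies without regular variation for which some pair
$(X_{n,r},X_{n,r+d})$, $r\ge2$, has a normal limit.
\end{abstract}

\section{Introduction}

Suppose that balls are allocated independently to boxes $1,2,\ldots$, each ball
choosing box $j$ with probability $p_j$, where the frequencies $p_j$ are
positive, nonincreasing and sum to one. Write $X_{n,r}$ for the number of boxes
that hold exactly $r$ of the first $n$ balls. Karlin \cite{Karlin} obtained a
joint central limit theorem for these counts under regular variation; a survey
is given in \cite{GHP}. Barbour and Gnedin \cite[Theorem 3.1]{BG} showed that,
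whatever the frequencies, finitely many counts with diverging variances are
approximately jointly normal, with the correlations $\Sigma_{rs}(n)$ of the
Poissonized scheme. Their approximation becomes a limit theorem exactly when
these correlations converge. We ask for which frequencies this happens.

The answer in \cite[Theorem 6.4]{BG} is that, if all variances diverge and the
twenty correlations $\Sigma_{rs}$ with $2\le r<s$ and $r+s\le12$ converge, then
regular variation holds. This covers the families of counts that include all of
$X_{n,2},\ldots,X_{n,10}$. We know of no later weakening of the hypothesis. The
sharp results of Hwang and Janson \cite{HJ} and of Barbour \cite{B} concern the
accuracy of univariate approximations, and the other criteria for regular
variation in \cite{GHP} and \cite[Lemma 6.1]{BG} involve ratios of means.

We prove in Theorem~\ref{main} that the convergence of any one of the
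correlations $\Sigma_{r,r+1}$, $r\ge2$, is equivalent to regular variation. So is
the convergence of $\Sigma_{rs}$ for one $r\ge2$ and infinitely many $s$. The
theorem also gives the exact condition for $r=1$. Hence a joint normal limit for
two neighbouring counts with $r\ge2$, or for any infinite family, entails one for
all the counts. No hypothesis on the variances is needed. Indeed, they all
diverge as soon as any single correlation $\Sigma_{rs}$, $2\le r<s$, converges
(Proposition~\ref{variances}).

One might now expect that any such correlation forces regular variation.
Theorem~\ref{counter} disproves this: for every gap $s-r\ge7$ there is a pair
whose correlation converges for suitable log-periodic frequencies. We do not
decide the gaps $2,\ldots,6$.

Deducing regular variation from the convergence of a ratio of integral
transforms is a Mercerian problem. For the linear theory, see Drasin and Shea
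\cite{DS}, \cite[Chapter 5]{BGT} and Bingham and Inoue \cite{BI}. From that theory
we borrow rescaled limits and P\'olya peaks, and we use a maximum principle in the
manner of Choquet and Deny. Our limit equation, however, is quadratic, and the
variances in it are differences of transforms. Zeros of Mellin transforms are a
known source of log-periodic counterexamples in linear problems \cite{JMRS}. To
pass from such a zero to an exact solution of the quadratic equation, we use the
Lyapunov--Schmidt reduction familiar from Hopf bifurcation.

\section{Moments}

Let $Y_k(t)$ be the number of boxes with exactly $k$ balls at time $t$, when balls
arrive according to a Poisson process of rate one. Put $q_k(x):=e^{-x}x^k/k!$ and
\[
 \Phi_k(t):=\sum_j q_k(tp_j),\qquad
 A_{rs}(t):=\sum_j q_r(tp_j)q_s(tp_j)=2^{-r-s}\binom{r+s}{r}\Phi_{r+s}(2t).
\]
Then $Y_k(t)$ has mean $\Phi_k(t)$ and variance $V_k(t)=\Phi_k(t)-A_{kk}(t)$, and
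the correlation of $Y_r(t)$ and $Y_s(t)$ is
\[
 \Sigma_{rs}(t)=-A_{rs}(t)\big/\sqrt{V_r(t)V_s(t)},\qquad r\ne s .
\]
With $c_k:=\max_x q_k(x)\le(2\pi k)^{-1/2}<1/2$, we have
\begin{equation}\label{basic}
 (1-c_k)\Phi_k\le V_k\le\Phi_k,\qquad
 \tfrac14\Sigma_{rs}^2\le A_{rs}/\Phi_r\le|\Sigma_{rs}|\sqrt{\Phi_s/\Phi_r}.
\end{equation}
Two results from \cite{BG}, Proposition 2.2 and Theorem 3.1, connect these
quantities with the $X_{n,k}$.
\begin{itemize}
\item[(P)] For fixed $m$, the total variation distance between the laws of
$(X_{n,k})_{k\le m}$ and $(Y_k(n))_{k\le m}$ tends to zero.
\item[(N)] Let $R$ be finite, and let $V_k(t)\to\infty$ for $k\in R$. Then the law
of $\bigl((X_{n,k}-\Phi_k(n))/\sqrt{V_k(n)}\bigr)_{k\in R}$ differs by $o(1)$,
uniformly over convex sets, from the centred normal law with unit variances and
correlations $\Sigma_{rs}(n)$.
\end{itemize}

Given $r$, call a nonzero measure $\nu$ on $(0,\infty)$ \emph{admissible} if
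$\int x^re^{-tx}\nu(dx)<\infty$ for all $t>0$. For indices at least $r$, we define
$\Phi_k^\nu$, $V_k^\nu$ and so on by replacing the sums over the $p_j$ with
integrals against $\nu$. The power measures $\gamma_\beta(dx):=x^{-\beta-1}dx$ are
admissible precisely when $\beta<r$. They give
$\Phi_k(t)=t^\beta\Gamma(k-\beta)/k!$ and
\[
 \frac{A_{kk}(t)}{\Phi_k(t)}=\theta_k(\beta):=
 \frac{2^{\beta-2k}\Gamma(2k-\beta)}{k!\,\Gamma(k-\beta)}\le c_k,
\]
and their squared correlations, for $s>r$, are the constants
\begin{equation}\label{sigma}
 \sigma_{rs}(\beta):=\frac{4^{\beta-r-s}\,\Gamma(r+s-\beta)^2}
 {r!\,s!\,\Gamma(r-\beta)\Gamma(s-\beta)(1-\theta_r(\beta))(1-\theta_s(\beta))}.
\end{equation}

Let $R_\alpha$ be the class of functions regularly varying at infinity with index
$\alpha$. Since $\Phi_k(t)\le t$ and $\Phi_k(1/p_j)\ge q_k(1)$, we can have
$\Phi_k\in R_\alpha$ only if $0\le\alpha\le1$. The functions $t^{-k}\Phi_k(t)$
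decrease to zero, and
\begin{equation}\label{deriv}
 \{t^{-k}\Phi_k(t)\}'=-(k+1)\,t^{-k-1}\Phi_{k+1}(t).
\end{equation}
Suppose that $\Phi_r\in R_\alpha$ for one $r>\alpha$. Karamata's theorem and the
monotone density theorem \cite[Sections 1.5--1.7]{BGT} then show that
$\Phi_k\in R_\alpha$ for all $k\ge1$, and that
\begin{equation}\label{RV}
 \Phi_k(t)\sim\frac{\Gamma(k-\alpha)}{k!}\,f(t)\quad\text{for all }k>\alpha,
 \text{ with a common }f\in R_\alpha .
\end{equation}
As in \cite[Section 5]{BG}, we then say that \emph{regular variation holds}. Thus,
for each $r\ge2$, it holds if and only if $\Phi_r$ is regularly varying. For
$0<\alpha<1$ this is Karlin's condition that
$t\mapsto\#\{j:p_j\ge1/t\}$ belongs to $R_\alpha$. The condition $\Phi_1\in R_1$
alone does not imply regular variation \cite[Example 3]{BG}.

We first identify the zero limits, sharpening \cite[Lemma 6.2]{BG}.

\begin{lemma}\label{zero}
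For $r<s$, we have $\Sigma_{rs}(t)\to0$ if and only if $r=1$ and $\Phi_1\in R_1$.
\end{lemma}

\pf Put $g(t):=t^{-r}\Phi_r(t)$, and let $\xi_t:=tp_J$, where $J$ takes the value
$j$ with probability $q_r(tp_j)/\Phi_r(t)$. Then
\[
 \frac{g(\lambda t)}{g(t)}=\E e^{(1-\lambda)\xi_t},\qquad
 \frac{A_{rs}(t)}{\Phi_r(t)}=\E q_s(\xi_t),\qquad
 \frac{\Phi_s(t)}{\Phi_r(t)}=\frac{r!}{s!}\,\E\xi_t^{s-r}.
\]
If $g$ is slowly varying, then $\xi_t\to0$ in probability, and $\Sigma_{rs}\to0$
by \eqref{basic}.

Conversely, let $\Sigma_{rs}\to0$. Call $t$ good if $g(t/2)\le2^{r+1}g(t)$. There
are arbitrarily large good $t$, because otherwise $\Phi_r(t)=O(1/t)$. Along good
$t$, the means $\E e^{\xi_t/2}$ are bounded, so the $\xi_t$ are tight and
$\Phi_s/\Phi_r$ is bounded. By \eqref{basic}, $\E q_s(\xi_t)\to0$, and hence
$\xi_t\to0$ in probability along good $t$.

Given $0<\varepsilon<1$, every large good $t$ therefore satisfies
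$g(t)\le(1+\varepsilon)g(2t)$, which makes $2t$ good as well. Induction and the
monotonicity of $g$ give $g(t)\le(1+\varepsilon)^2g(2t)$ for all large $t$. Thus $g$
is slowly varying. This means that $\Phi_r\in R_r$, which requires $r=1$. \ep

We say that $F$ is an \emph{average} of $G$ if
$F^\nu(t)=\int_c^\infty G^\nu(\lambda t)w(\lambda)\,d\lambda$ for all admissible
$\nu$, where the constant $c>0$ and the function $w>0$ do not depend on $\nu$ or
$t$. The point of the next lemma is that the subtraction in $V_r=\Phi_r-A_{rr}$
does not destroy the positivity of the weight.

\begin{lemma}\label{average}
For $r<s$, the functions $V_r$, $\Phi_s$ and $A_{rs'}$, $r<s'<s$, are averages of
$A_{rs}$.
\end{lemma}

\pf Let $N:=r+s$. For $k<N$,
\[
 q_k(x)=\frac1{k!\,(N-k-1)!}\int_1^\infty(\lambda-1)^{N-k-1}x^Ne^{-\lambda x}\,d\lambda,
\]
and $x^Ne^{-\lambda x}$ is a constant multiple of $\lambda^{-N}(q_rq_s)(\lambda x/2)$.
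This deals with $\Phi_s$ and $A_{rs'}$. In the same way, $q_r(x)-q_r(x)^2$ equals
\[
 \frac1{r!\,(s-1)!}\int_1^\infty\Bigl\{(\lambda-1)^{s-1}
 -\binom{s-1}{r}(\lambda-2)^{s-r-1}{\bf1}[\lambda>2]\Bigr\}x^Ne^{-\lambda x}\,d\lambda .
\]
For $\lambda>2$, the quantity subtracted is just one of the $s\ge2$ positive terms
in the binomial expansion of $\{(\lambda-2)+1\}^{s-1}$. So the expression in braces
is positive. \ep

\section{Limit measures}

Fix $r\ge1$, and assume throughout this section that, for some $s>r$, the
correlation $\Sigma_{rs}(t)$ has a nonzero limit.

\begin{lemma}\label{compact}
Every sequence tending to infinity has a subsequence $(t_n)$ such that the
measures $\nu_n:=\Phi_r(t_n)^{-1}\sum_j\delta_{t_np_j}$ converge vaguely on
$(0,\infty)$ to an admissible measure $\nu$, and
\begin{equation}\label{conv}
 \Phi_k(t_nt)/\Phi_r(t_n)\to\Phi_k^\nu(t)\quad\text{for all }k\ge r,
\end{equation}
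locally uniformly in $t>0$.
\end{lemma}

\pf By \eqref{basic}, $A_{rs}(t)\ge c\,\Phi_r(t)$ for some $c>0$ and all large $t$.
Since $q_r(x)q_s(x)\le Cq_r(3x/2)$, it follows that $\Phi_r(t)\le C'\Phi_r(3t/2)$
for large $t$. The measures $\mu_n(dx):=x^r\nu_n(dx)/r!$ have Laplace transforms
$t^{-r}\Phi_r(t_nt)/\Phi_r(t_n)$, which are therefore bounded in $n$ for every
$t>0$.

Along a subsequence, $\mu_n$ converges vaguely on $[0,\infty)$ to some $\mu$. The
bounds just obtained give convergence of the integrals of all exponentially
decaying continuous functions. In particular, $\int e^{-x}\mu(dx)=1$, and
\[
 \int e^{-tx}q_s(tx)\,\mu(dx)\ \ge\ c\int e^{-tx}\mu(dx)\ \ge\ c\,\mu\{0\}
 \quad\text{for all }t>0 .
\]
Letting $t\to\infty$ gives $\mu\{0\}=0$. Hence \eqref{conv} holds with
$\nu(dx):=r!\,x^{-r}\mu(dx)$. The convergence is locally uniform because
$t^{-k}\Phi_k(t)$ is monotone. \ep

We call such a $\nu$ a \emph{limit measure}. Any convergent correlation
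$\Sigma_{rs'}$, $s'>r$, gives a constant function $\Sigma^\nu_{rs'}$.

Write $\I F(t):=tF'(t)/F(t)$ for the local index of $F$, and let $F$ be $V_r$ or
one of the $A_{rs'}$. By \eqref{deriv} and \eqref{conv},
$\I F(t_nt)\to\I F^\nu(t)$ locally uniformly. Consequently $\I F$ is bounded near
infinity, and its limit points are exactly the numbers $\I F^\nu(1)$, as $\nu$
ranges over the limit measures. Every value $\I F^\nu(t)$ is such a limit point.

\begin{lemma}\label{max}
Let $\nu$ be admissible, with $m\le\I A^\nu_{rs}\le M$ on $(0,\infty)$ for finite
$m$ and $M$. Then $\I V_r^\nu$ and $\I\Phi_s^\nu$ satisfy the same bounds. If
$\I V^\nu_r(1)=\beta$ with $\beta\in\{m,M\}$, then $\beta<r$ and $\nu$ is a
multiple of $\gamma_\beta$.
\end{lemma}

\pf Write $A:=A^\nu_{rs}$, and let $F$ be one of its averages. As $\I A$ is
bounded, we may differentiate under the integral, obtaining
\[
 \I F(t)=\frac{\int_c^\infty\I A(\lambda t)\,A(\lambda t)w(\lambda)\,d\lambda}
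 {\int_c^\infty A(\lambda t)w(\lambda)\,d\lambda}.
\]
This proves the bounds. In the case of equality, $\I A=\beta$ on a half-line, and
hence everywhere by analyticity. The Laplace transform of $x^{r+s}\nu(dx)$ is then
a multiple of $t^{\beta-r-s}$, so $\nu$ is a multiple of $\gamma_\beta$.
Admissibility gives $\beta<r$. \ep

\begin{proposition}\label{variances}
If $\Sigma_{rs}(t)$ has a nonzero limit for one pair $r<s$, then $V_k(t)\to\infty$
for all $k\ge1$. In particular, this is so whenever $\Sigma_{rs}(t)$ converges for
one pair with $2\le r<s$.
\end{proposition}

\pf It is enough to show that $\Phi_r(t)\to\infty$. Indeed,
$\liminf\Phi_k/\Phi_r>0$ for $k>r$ by Lemma~\ref{compact}, and
$\Phi_r(t)\le C\Phi_k(t/2)$ for $k<r$.

Suppose that $\Phi_r(t_n)$ is bounded for some $t_n\to\infty$. The atoms of the
$\nu_n$ then have masses bounded below. We obtain a limit measure $\nu$ which is
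purely atomic, and whose set $S$ of atoms has no accumulation point in
$(0,\infty)$. The function $(\Sigma^\nu_{rs})^2$ is a constant $\sigma>0$, and
$\sigma<1$ because $(A^\nu_{rs})^2\le A^\nu_{rr}A^\nu_{ss}<V^\nu_rV^\nu_s$. With
$L_k(t):=\int x^ke^{-tx}\nu(dx)$, we thus have
\[
 L_{r+s}(2t)^2=\sigma\,\{r!\,t^{-r}L_r(t)-L_{2r}(2t)\}\{s!\,t^{-s}L_s(t)-L_{2s}(2t)\}.
\]
After expansion, each term is the Laplace transform of a measure. That measure is
absolutely continuous if the term contains a negative power of $t$, and purely
atomic otherwise. Equating the atomic parts gives $L_{r+s}^2=\sigma L_{2r}L_{2s}$.
Hence, for every $z>0$,
\begin{equation}\label{atoms}
 \sum_{x,y\in S:\ x+y=z}\nu\{x\}\nu\{y\}(xy)^{r+s}
 \bigl\{1-\sigma\cosh\bigl((s-r)\log(x/y)\bigr)\bigr\}=0 .
\end{equation}

If $S$ has a least element $x$, then \eqref{atoms} fails at $z=2x$. Otherwise, fix
$x\in S$ and take $y_n\downarrow0$ in $S$. For large $n$, the sum at $z=x+y_n$
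contains a negative term, and so also a positive one. In a positive term the
ratio of the two atoms lies in a fixed compact subset of $(0,\infty)$, and their
sum is close to $x$. Only finitely many pairs of atoms have these properties,
whereas there are infinitely many values $x+y_n$. This is a contradiction.

The last assertion follows from Lemma~\ref{zero}. \ep

\section{Convergence of the correlations}

\begin{theorem}\label{main}
For arbitrary frequencies and any fixed $r\ge1$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\Sigma_{r,r+1}(t)$ converges as $t\to\infty$;
\item[\rm(ii)] $\Sigma_{rs}(t)$ converges for infinitely many $s$;
\item[\rm(iii)] $\Sigma_{rs}(t)$ converges for all $s>r$;
\item[\rm(iv)] $\Phi_r$ is regularly varying.
\end{itemize}
For $r\ge2$, each is equivalent to regular variation, and implies that all
variances diverge and all correlations converge.
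\end{theorem}

\pf Statement (iv) implies (iii), by \eqref{RV} if the index is less than $r$, and
by Lemma~\ref{zero} otherwise. Clearly (iii) implies (i) and (ii). Once the
equivalence is proved, the last sentence follows from the discussion of
\eqref{RV} and from Proposition~\ref{variances}. It remains to deduce (iv) from (i)
and from (ii). By Lemma~\ref{zero}, we may assume that the limits are nonzero, so
that Section~3 applies.

\medskip\noindent\emph{Proof that {\rm(i)} implies {\rm(iv)}.}
Put $s:=r+1$, $A:=A_{rs}$ and $\sigma:=\lim\Sigma_{rs}(t)^2$. Because
$xq_r(x)=sq_s(x)$, we have $tA'(t)=(r+s)A(t)-2sA_{ss}(t)$. Every limit measure
therefore satisfies
\begin{equation}\label{key}
 \frac1\sigma=\frac{V_r^\nu}{A^\nu}\cdot
 \Bigl\{\frac{\Phi_s^\nu}{A^\nu}-\frac{r+s-\I A^\nu}{2s}\Bigr\}
 \quad\text{on }(0,\infty).
\end{equation}
Both factors are positive, the second being $V_s^\nu/A^\nu$.

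Let $m$ and $M$ be the lower and upper limits of $\I A(t)$. Choose a limit measure
with $\I A^\nu(1)=M$. Then $\I A^\nu$ has a maximum at $1$, so its derivative
vanishes there. By Lemma~\ref{max}, the ratios $V_r^\nu/A^\nu$ and
$\Phi_s^\nu/A^\nu$ have nonpositive derivatives at $1$, and hence so do both
factors in \eqref{key}. Their product is constant, so these derivatives are zero.
Thus $\I V_r^\nu(1)=M$, and Lemma~\ref{max} shows that $M<r$ and that $\nu$ is a
multiple of $\gamma_M$. With the inequalities reversed, the same argument shows
that a multiple of $\gamma_m$ is a limit measure.

Suppose that $m<M$, and take any $\beta\in(m,M)$. The two limit measures just
found provide $a_n\to\infty$ and $b_n>n^2a_n$ such that $\I A>\beta$ on
$[a_n,na_n]$ and $\I A<\beta$ on $[b_n/n,b_n]$. The maximum of $t^{-\beta}A(t)$
over $[a_n,b_n]$ is attained at some $t_n\in[na_n,b_n/n]$. A limit measure along
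$(t_n)$ then satisfies
\[
 A^\nu(t)\le A^\nu(1)\,t^\beta\quad\text{for all }t>0,
 \qquad\text{and hence}\qquad\I A^\nu(1)=\beta .
\]
By Lemma~\ref{average}, each factor in \eqref{key}, evaluated at $t=1$, is at most
its value for $\gamma_\beta$. So $\sigma\ge\sigma_{rs}(\beta)$. Interchanging the
roles of the two intervals and taking a minimum gives
$\sigma\le\sigma_{rs}(\beta)$.

Thus $\sigma_{rs}(\beta)=\sigma$ throughout $(m,M)$. But the function
\eqref{sigma} is analytic on $(-\infty,r)$ and tends to zero as $\beta\uparrow r$,
a contradiction. Hence $\I A(t)\to M$. This gives $\Phi_{r+s}\in R_M$, and
therefore $\Phi_r\in R_M$.

\medskip\noindent\emph{Proof that {\rm(ii)} implies {\rm(iv)}.}
Let $S$ be the infinite set of $s>r$ for which $\Sigma_{rs}$ converges. Now let $m$
and $M$ be the lower and upper limits of $\I V_r(t)$. Fix a limit measure $\nu$ and
$\lambda>1$, and put
\[
 H_s:=\sup_{t>0}A^\nu_{rs}(\lambda t)/A^\nu_{rs}(t),\qquad s\in S .
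\]
This is finite because $\I A^\nu_{rs}$ is bounded. We have
$V_r^\nu(\lambda t)\le\lambda^MV_r^\nu(t)$. Also, Lemma~\ref{average} and
\eqref{basic} give $V_s^\nu(\lambda t)\le(1-c_s)^{-1}H_sV_s^\nu(t)$. As
$(A^\nu_{rs})^2$ is a constant multiple of $V_r^\nu V_s^\nu$, it follows that
\[
 H_s^2\le\lambda^M(1-c_s)^{-1}H_s .
\]
By Lemma~\ref{average}, $H_s$ is nondecreasing in $s$. Since $c_s\to0$, we conclude
that $H_s\le\lambda^M$ for every $s\in S$. The same argument applies to the
infimum. Letting $\lambda\downarrow1$ gives $m\le\I A^\nu_{rs}\le M$, for all $s\in S$
and all limit measures.

Lemma~\ref{max} now shows that $M<r$, and that multiples of $\gamma_m$ and
$\gamma_M$ are limit measures. Hence $\sigma_{rs}(m)=\sigma_{rs}(M)$ for all
$s\in S$. By \eqref{sigma}, the ratio $\sigma_{rs}(m)/\sigma_{rs}(M)$ is of exact
order $s^{M-m}$ as $s\to\infty$. So $m=M$. Thus $\I A_{rs}(t)\to M$ for $s\in S$, and
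$\Phi_r\in R_M$ as before. \ep

In terms of the original counts, the theorem reads as follows.

\begin{corollary}
Let $R$ be a set of positive integers that is infinite, or contains $r$ and $r+1$
for some $r\ge2$. There exist constants $a_{n,k}$ and $b_{n,k}>0$ such that
$\bigl((X_{n,k}-a_{n,k})/b_{n,k}\bigr)_{k\in R}$ converges in distribution to a
limit with continuous marginals if and only if regular variation holds. In that
case the whole sequence $\bigl((X_{n,k}-\Phi_k(n))/\sqrt{V_k(n)}\bigr)_{k\ge1}$ has
a Gaussian limit.
\end{corollary}

\pf Under regular variation, apply Theorem~\ref{main} and (N).

Conversely, suppose that the limit exists, and let $k\in R$. If $V_k(n)$ were
bounded along a subsequence, Chebyshev's inequality and (P) would give $X_{n,k}$
an atom of size bounded away from zero along it. This is incompatible with a
continuous limit, so $V_k(n)\to\infty$. Since $|\Phi_l'|\le1$ for every $l$, we also
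have $V_k(t)\to\infty$, and $\Sigma_{kl}(t)-\Sigma_{kl}(\lfloor t\rfloor)\to0$ for
$k,l\in R$.

By (N) and the convergence of types theorem, applied to each coordinate, the
counts indexed by $R$ converge jointly when standardized as in (N). By (N) again,
the correlations $\Sigma_{kl}$, $k,l\in R$, converge. Now Theorem~\ref{main}
applies with some $r\ge2$. \ep

\section{Counts further apart}

For $s=r+d$, the analogue of \eqref{key} contains $d$ derivatives of $A_{rs}$, and
the maximum principle is no longer available. We show that oscillating solutions
can then branch off from a power measure.

Let $r\ge2$, $N:=r+s$ and $0\le\alpha\le1$, and define
\begin{gather*}
 \kappa_k:=\frac{\theta_k(\alpha)}{1-\theta_k(\alpha)},\qquad
 G_k:=\frac{\Gamma(k-\alpha+i\omega)}{\Gamma(k-\alpha)},\\
 a_k:=2^{-i\omega}G_k,\qquad v_k:=(1+\kappa_k)G_k-\kappa_ka_{2k}.
\end{gather*}
Multiplying the density of $\gamma_\alpha$ by $x^{i\omega}$ multiplies $A_{jk}(t)$
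by $t^{-i\omega}a_{j+k}$, and $V_k(t)$ by $t^{-i\omega}v_k$. The linearized
condition for a constant correlation is thus the vanishing of
\[
 D(\alpha,\omega):=(2a_N-v_r-v_s)/a_N=2+\kappa_sP+U-E,
\]
where
\[
 P:=\frac{G_{2s}}{G_N},\quad Q:=\frac{G_N}{G_{2r}},\quad U:=\frac{\kappa_r}{Q},\quad
 E:=2^{i\omega}\,\frac{(1+\kappa_r)G_r+(1+\kappa_s)G_s}{G_N}.
\]
For large $s$, the terms $U$ and $E$ are small, so we need $\kappa_sP$ to be close
to $-2$. The phase can be adjusted through $\omega$. The modulus then moves only
through a short interval as $\alpha$ varies in $[0,1]$, but the intervals for
consecutive values of $s$ turn out to overlap.

\begin{lemma}\label{root}
For every $d\ge7$ there are $r\ge2$, a compact set $K\subset(0,1)\times(0,\infty)$
and $\eta>0$ such that, with $s=r+d$,
\begin{itemize}
\item[\rm(a)] $|(D/P)(\alpha,n\omega)|\ge\eta$ for all $(\alpha,\omega)\in K$ and all
integers $n\ge2$;
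\item[\rm(b)] for every continuous $e:K\to\mathbb C$ with $|e|\le\eta$, the equation
$D=e$ has a solution in $K$.
\end{itemize}
\end{lemma}

\pf (i) \emph{Parameters.} Let $\ell$ be the largest odd integer smaller than
$d/2$, and put $\varphi:=\pi\ell/d$ and $b:=1/\cos\varphi$. We have
$\varphi\ge\pi/3$ for $d\le9$, $\varphi\ge3\pi/10$ for $d\ge10$, and always
$\varphi\le\pi/2-\pi/(2d)$. Hence
\begin{equation}\label{b}
 1.7\le b\le d,\qquad b^{d-1/2}\ge4.8\,d^{3/2}.
\end{equation}
For the last inequality it suffices, by monotonicity, to check $(b,d)=(2,7)$ and
$(b,d)=(1.7,10)$. Let $J:=\{x:|x-\tan\varphi|\le b/(10d)\}$. For $x\in J$,
\[
 x\ge0.79b,\qquad\bigl||1+ix|-b\bigr|\le b/70,\qquad|1+ix|^d\ge0.9\,b^d .
\]
Consider integers $s\ge s_1:=\lceil d^3b/4\rceil$, so that $s\ge145$, $s\ge20d$ and
$r\ge0.95s$. Put $y:=2s-\alpha-(d+1)/2\in[1.95s,2s]$, and take $\omega=xy$ with
$x\in J$.

\medskip\noindent(ii) \emph{Estimates.} Let $j$ run from $-(d-1)/2$ to $(d-1)/2$ in
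unit steps, so that $\sum j=0$ and $\sum j^2\le d^3/12$. With $u_j:=1+j/y$ and
$\psi(u):=\log(1+ix/u)$, we may take
\[
 \log P=\sum_j\psi(u_j),\qquad\log Q=\sum_j\psi(u_{j-d}).
\]
Here $|u_j-1|\le1/78$ and $25/26\le u_{j-d}<1$. For $u\ge25/26$ we have
$|\psi'|\le1.04$ and $|\psi''|\le2.2$. Regard $P$ and $Q$ as functions of $(x,y)$.
Expanding about $u=1$ and using $d^3\le4s/b$ gives
\begin{gather}
 |\log P-d\log(1+ix)|\le\frac{1.1d^3}{12y^2}\le\frac{0.001}{b},\label{P}\\
 |\partial_y\log P|\le\frac{2.2d^3}{12y^3}\le\frac{0.1}{bs^2},\qquad
 |\partial_y\log Q|\le\frac{1.04d^2}{y^2}\le\frac{0.28d^2}{s^2}.\label{dy}
\end{gather}
Next, $\kappa_r\le0.43/\sqrt s$ and $|Q|\ge|1+ix|^d$, so \eqref{b} gives
\begin{equation}\label{U}
 |U|\le\frac{0.2}{d^3b},\qquad|\partial_xU|\le\frac{d\,|U|}{x}\le\frac{0.26}{d^2b^2}.
\end{equation}
Finally, $|G_r/G_N|\le|G_s/G_N|\le|1+ix|^{-r}\le e^{-0.48s}$. The logarithmic
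$x$-derivative of either term of $E$ has modulus at most $y\log2+s/x\le3s$. Thus
\begin{equation}\label{E}
 |E|+|\partial_xE|\le12s\,e^{-0.48s}\le s^{-5}.
\end{equation}

\medskip\noindent(iii) \emph{The phase.} Define
\[
 H(s,\alpha,x):=\log\kappa_s+\log P-i\pi\ell-\log(2+U-E).
\]
Since $\ell$ is odd, $D=(2+U-E)(1-e^H)$. By \eqref{P}, \eqref{U} and \eqref{E},
\begin{equation}\label{H}
 \bigl|H-\log(\kappa_s|1+ix|^d/2)-id(\arctan x-\varphi)\bigr|\le0.002/b .
\end{equation}
At the endpoints of $J$ we have $d\,|\arctan x-\varphi|\ge0.09/b$. So
$\operatorname{Im}H$ is negative at the left endpoint and positive at the right one.

By \eqref{U} and \eqref{E}, $\partial_xH$ differs by at most $0.01/b^2$ from
$\sum_jz_j$, where $z_j:=i/(u_j+ix)$. As $|z_j|\ge0.97/b$ and
$\operatorname{Im}z_j\ge0.97|z_j|/b$, it follows that
\begin{equation}\label{slope}
 \operatorname{Im}\partial_xH\ge0.9\,|\partial_xH|/b>0 .
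\end{equation}
Hence $H(s,\alpha,\cdot)$ is real at exactly one point of $J$. Denote its value
there by $h(s,\alpha)$.

\medskip\noindent(iv) \emph{The modulus.} Directly from the definition of $\theta_k$,
\[
 \theta_k(0)=\tfrac12\binom{2k}{k}4^{-k}\ge\frac1{4\sqrt k},\qquad
 \frac{\theta_{k+1}(0)}{\theta_k(1)}=\frac{4k^2-1}{4k^2-4}.
\]
Let $\Delta$ denote the change on passing from $(s,\alpha)=(s,1)$ to $(s+1,0)$,
with $d$ and $x$ fixed. Then
\[
 \Delta\log\kappa_s\ge0.75/s^2,\qquad0\le\Delta\log\kappa_r\le1/r^2,\qquad\Delta y=3 .
\]
From \eqref{dy}, $|\Delta\log P|\le0.3/(bs^2)$ and $|\Delta\log U|\le d^2/s^2$. The
latter and \eqref{U} give $|\Delta U|\le0.03/(bs^2)$. Together with \eqref{E}, this
shows that
\[
 |\Delta H-\Delta\log\kappa_s|\le0.35/(bs^2).
\]
At the point $x$ where $H(s+1,0,x)$ is real, we therefore have
$|\operatorname{Im}H(s,1,x)|\le0.35/(bs^2)$. By \eqref{slope},
$|H(s,1,x)-h(s,1)|\le0.35/(0.9s^2)$ at that point. Hence
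\begin{equation}\label{overlap}
 h(s+1,0)-h(s,1)\ge\Bigl(0.75-\frac{0.35}{1.7}-\frac{0.35}{0.9}\Bigr)s^{-2}>0 .
\end{equation}

At $s=s_1$ and $\alpha=0$, we have $\kappa_s\ge1/(2.01\sqrt{d^3b})$. So
$\kappa_s|1+ix|^d/2\ge1.07$ by \eqref{b}, and $h(s_1,0)>0$ by \eqref{H}. On the
other hand, $h(s,0)\to-\infty$ as $s\to\infty$, since $\kappa_s\to0$. Fix the
largest $s\ge s_1$ with $h(s,0)>0$. By \eqref{overlap}, $h(s,1)<0$.

\medskip\noindent(v) \emph{Conclusion.} By (iii) and (iv), the image of the
boundary of $[0,1]\times J$ under $H$ winds once around the origin. Choose an open
neighbourhood $O$ of the zero set of $H$, with closure in the interior of this
rectangle, on which $|H|\le0.1$. Then $H$ has Brouwer degree $\pm1$ on $O$. Let $K$
be the closure of $O$, in the coordinates $(\alpha,\omega)$. On $K$ we have
$D=\chi H$, with $\chi$ continuous and nowhere zero. For small $e$, the map
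$H-e/\chi$ has the same degree as $H$, which proves (b).

On $K$ we also have $\kappa_s|P|=|e^H|\,|2+U-E|\ge1.7$. Replacing $\omega$ by
$n\omega$, $n\ge2$, multiplies the modulus of each of the $d$ factors $1+ix/u_j$ of
$P$ by at least $\sqrt{5/2}$, and preserves the bounds on $|U|$ and $|E|$. So
$|D|\ge\kappa_s|P|-3\ge\kappa_s|P|/2$ at $(\alpha,n\omega)$, which proves (a). \ep

\begin{theorem}\label{counter}
For every $d\ge7$ there are $r\ge2$, $0<\alpha<1$ and frequencies
$p_j\asymp j^{-1/\alpha}$ for which regular variation fails, but all variances
diverge and $\Sigma_{r,r+d}(t)$ converges. For these frequencies, the standardized
pair $(X_{n,r},X_{n,r+d})$ has a bivariate normal limit.
\end{theorem}

\pf Take $r$, $s$ and $K$ from Lemma~\ref{root}, and put $\tau:=2\max_K\omega$. Let
$\mathcal B$ be the Banach algebra of real $2\pi$-periodic functions with
$\|f\|:=\sum_n|\hat f(n)|e^{\tau|n|}<\infty$. For $(\alpha,\omega)\in K$ and
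$f\in\mathcal B$, define
\[
 \nu(dx):=\Bigl\{1+\sum_{n\in\mathbb Z}
 \frac{\hat f(n)\,x^{in\omega}}{a_{2s}(\alpha,n\omega)}\Bigr\}\gamma_\alpha(dx).
\]
By Stirling's formula, $1/|a_{2s}(\alpha,n\omega)|\le Ce^{\tau|n|}$ on $K$. The
expression in braces is real, and so lies in $[1/2,3/2]$ when $\|f\|$ is small.

Let $T_0$, $T_r$ and $T_s$ be the operators multiplying $\hat f(n)$ by the values at
$(\alpha,n\omega)$ of $a_N/a_{2s}$, $v_r/a_{2s}$ and $v_s/a_{2s}$. As $|n|\to\infty$,
these multipliers tend to $0$, $0$ and $-\kappa_s$, uniformly on $K$. The operators
are therefore bounded on $\mathcal B$, and norm continuous in $(\alpha,\omega)$. The
ratios of $A^\nu_{rs}(t)$, $V^\nu_r(t)$, $V^\nu_s(t)$ and $A^\nu_{ss}(t)$ to their
counterparts for $\gamma_\alpha$ are
\[
 1+T_0f,\qquad1+T_rf,\qquad1+T_sf,\qquad1+f,
\]
evaluated at $-\omega\log t$. So $\Sigma^\nu_{rs}$ is constant if the function
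\begin{equation}\label{nonlinear}
 2\log(1+T_0f)-\log(1+T_rf)-\log(1+T_sf)=:Tf+\mathcal N(f)
\end{equation}
is constant. Here $T:=2T_0-T_r-T_s$ has multiplier $(D/P)(\alpha,n\omega)$. The
remainder satisfies $\mathcal N(0)=0$ and, near zero and uniformly on $K$,
\[
 \|\mathcal N(f_1)-\mathcal N(f_2)\|\le C(\|f_1\|+\|f_2\|)\,\|f_1-f_2\| .
\]

Let $\Pi$ be the projection onto the modes $|n|\ge2$. By Lemma~\ref{root}(a), $T$ is
invertible on $\Pi\mathcal B$, with inverse of norm at most $1/\eta$. For small
$\varepsilon>0$, the map
\[
 g\mapsto-T^{-1}\Pi\,\mathcal N(2\varepsilon\cos+g)
\]
is a contraction of the ball of radius $\varepsilon$ in $\Pi\mathcal B$, uniformly on
$K$. Its fixed point $g$ depends continuously on $(\alpha,\omega)$. For
$f:=2\varepsilon\cos+g$, all modes $|n|\ge2$ of \eqref{nonlinear} vanish. The modes
$n=\pm1$ vanish if
\[
 D(\alpha,\omega)=-\varepsilon^{-1}P(\alpha,\omega)\,\widehat{\mathcal N(f)}(1).
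\]
The right-hand side is continuous on $K$ and uniformly $O(\varepsilon)$. By
Lemma~\ref{root}(b), this equation has a solution when $\varepsilon$ is small. We thus
obtain a positive measure $\nu$ for which $\Sigma^\nu_{rs}$ is constant, while $f$ is
not.

It remains to discretize. Define $x_j$ by $\nu[x_j,\infty)=j$. Then
$x_j\asymp j^{-1/\alpha}$, so $Z:=\sum_jx_j$ is finite, and we set $p_j:=x_j/Z$. The
functions $\#\{j:x_j\ge x\}$ and $\nu[x,\infty)$ differ by at most one. Integration
by parts therefore gives
\[
 |\Phi_k(Zt)-\Phi_k^\nu(t)|\le\int_0^\infty|q_k'(x)|\,dx\le1,\qquad k\ge1,
\]
whereas $\Phi_k^\nu(t)\asymp t^\alpha$. Hence all variances diverge and
$\Sigma_{rs}(t)$ converges, and (N) gives the normal limit. However,
$\Phi_{2s}(2Zt)\sim c\,t^\alpha\{1+f(-\omega\log t)\}$ for some $c>0$. This is not
regularly varying, since $f$ is periodic and not constant. \ep

\noindent{\bf Remark.}\ Since $\kappa_s\sim(4\pi s)^{-1/2}$, the construction places
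$s$ near $b^{2d}/(16\pi)$. This is roughly $3\cdot10^7$ for $d=7$, and $800$ for
$d=10$. By Theorem~\ref{main}, no correlation between neighbouring counts converges
for the frequencies constructed. We have not determined whether exceptional pairs
exist for $2\le d\le6$, nor whether a joint normal limit for any three counts, with
indices at least $2$, forces regular variation.

\end{document}
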